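# Virtual elements of any order on polyhedra of any shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo (arXiv:2501.04021) gave optimal error estimates for the lowest-order virtual element method with triangulated faces. They cover three classes of three-dimensional meshes, under a maximum angle condition and a path condition. We prove optimal estimates of every order for a variant of that method, without assumptions on angles, paths, inscribed balls, star-shapedness or thickness. The only remaining hypothesis is a packing condition. The variant uses a different local projection and adds face bubbles on thin elements. Some change is necessary: we show that the original method can fail to converge on a Cartesian mesh cut by one plane. For elements that are not thin, we extend the original method's estimates to every order.

## 1. Previous results and what is new

We study virtual element methods (VEM) of order $k$ for $-\operatorname{div}(\beta\nabla u)=f$ in three dimensions. The best estimates on degenerate meshes known to me are the following.

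- Brenner and Sung [BS] treat every $k$ and allow small edges and faces. Elements and faces must be uniformly star-shaped, and a logarithm of edge ratios appears.
- Cao, Chen and Lin [CCL] allow anisotropic faces in an energy estimate. Elements must still be uniformly star-shaped, with boundedly many faces.
- Cao and Chen [CC] treat a nonconforming method with $k=1$ under height and patch conditions.
- Beirão da Veiga, Canuto, Nochetto, Vacca and Verani [BCNVV] treat thin trimmed elements, for $k=1$ in two dimensions.

Guo [G] considers the case $k=1$ of the method of [CWW, CCG], in which traces are piecewise linear on a triangulation of each element boundary. Two conditions are assumed.

**(MAC)** Each element has boundedly many boundary triangles, and their angles are at most $\theta_M<\pi$.

**(Path)** Each vertex of an element is joined by a path of edges to a vertex of the boundary triangle of largest area. Each edge of the path lies in a triangle in which its opposite angle is at most $\kappa$ times the smallest angle, for a fixed $\kappa$.

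The main result of [G] states an $O(h)$ energy error and an $O(h^2)$ $L^2$ error for three mesh classes:

- **(I)** Each element contains a ball of radius comparable to its diameter, and its convex hull is covered by boundedly many elements.
- **(II)** The elements are cut from a Cartesian mesh by planes.
- **(III)** A shape-regular tetrahedral mesh is crossed by a smooth, resolved material interface.

Higher order is left open there.

**New results.**

1. **An estimate for every mesh and every order (Theorem 1).** Its constant depends only on $k$. It gives optimal energy and $L^2$ rates under a packing condition alone. The scheme is symmetric, positive definite and assembled element by element.
2. **Larger mesh classes (Corollaries 6–8).** The rates hold when the cells of a regular mesh are cut into boundedly many polyhedra of arbitrary shape with boundedly many faces. They hold for unresolved Lipschitz interfaces between several materials, with an energy constant independent of the contrast. This contains classes (I)–(III), without (MAC) or (Path). The optimal energy rate also holds in mean square on random Voronoi meshes, where optimal convergence of VEM was observed numerically in [BDR].
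3. **Guo's own stabilization at every order (Theorem 9).** Under (MAC) and (Path), a lower bound on the volume replaces both conditions in (I).
4. **Lower bounds (Theorem 10).** The claim of [G] for class (II) is false as stated. On general packed meshes, no choice of stabilization can replace the face bubbles. The exponents of the flatness and packing parameters in Theorem 1 are sharp.

**Borrowed ideas.** The projected gradient follows [BBMR], the load term follows [AABMR], and the use of an error equation follows [CC, CCL]. Face bubbles are classical [BR], and matching face moments up to degree $k-1$ is the mechanism of nonconforming methods [ALM]. Approximation on sets covering the elements is standard for discontinuous Galerkin methods [CDG]. The spaces on curved faces follow Yemm [Y]. High-order nonconforming schemes that are robust to cuts by smooth interfaces are known; see [BE, HCWX].

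The new ingredient is the local norm (4) and the projection in it. This one norm controls both the interpolation error and the consistency error. As a result, no trace, inverse or Poincaré inequality on the element itself is needed.

## 2. The method and the main theorem

We write $(\cdot,\cdot)_D$ and $\|\cdot\|_D$ for the $L^2$ product and norm on a volume or surface $D$, omitting $D=\Omega$. The volume or area of $D$ is $|D|$, and $|\cdot|_{r,D}$ is the $H^r$ seminorm. The polynomials of degree at most $r$ form $P_r$, with $P_{-1}=\{0\}$.

### The problem

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain, divided into Lipschitz subdomains $\Omega_1,\dots,\Omega_J$. Let $\beta$ equal a constant $\beta_j>0$ on $\Omega_j$. For $f\in L^2(\Omega)$, let $u\in H^1_0(\Omega)$ solve $-\operatorname{div}(\beta\nabla u)=f$. Then $u$ is continuous on $\overline\Omega$ and vanishes on $\partial\Omega$ [GT, Theorem 8.29].

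Fix integers $1\le m\le k$ and assume
$$\|u\|_{m+1,\beta}^2:=\sum_j\beta_j\|u\|^2_{H^{m+1}(\Omega_j)}<\infty .$$
Let $u_j$ be the Stein extension of $u|_{\Omega_j}$, so that $\|u_j\|_{H^{m+1}(\mathbb R^3)}\le C\|u\|_{H^{m+1}(\Omega_j)}$.

### Meshes

A *mesh* is a finite family of disjoint nonempty open sets $K$ whose closures cover $\overline\Omega$. Each $K$ lies in one $\Omega_j$, and we then write $\beta_K=\beta_j$ and $u_K=u_j$. We require only that
$$A_K:=1+\sup_{x\in\mathbb R^3,\ r>0}r^{-2}\,|\partial K\cap B(x,r)|<\infty .$$
Elements need not be connected.

If $\partial K$ lies in $N$ planes, then $A_K\le1+\pi N$. If $K$ is convex, then $A_K\le1+4\pi$ for any number of faces, because surface area is monotone on convex sets.

Let $h_K=\operatorname{diam}K$, and let $B_K$ be an open ball of radius $h_K$ centred at a point of $K$. Then $\overline K\subset B_K$ and $|\partial K|\le A_Kh_K^2$.

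Since $\partial K$ has finite area, there is a field $n_K$ on $\partial K$ with $|n_K|\le 1$ such that
$$\int_K\nabla\varphi=\int_{\partial K}\varphi\,n_K\qquad\text{for all }\varphi\in C^1(\mathbb R^3).\tag{1}$$
See [AFP, Proposition 3.62]. For a polyhedron, $n_K$ is the outer normal.

### Trace spaces

Divide the skeleton $\Sigma=\bigcup_K\partial K$, up to null sets, into finitely many *patches* $F$ of positive area. For each $K$, a patch either lies in $\partial K$ or meets it in a null set. The same is required with $\partial\Omega$ in place of $\partial K$.

There are three kinds of patch. Each has a space $M(F)$ and an interpolation operator $I_F$ acting on continuous functions.

- **Plain triangle.** Here $M(F)=P_k(F)$, and $I_F=L_F$ is Lagrange interpolation at the equispaced nodes.
- **Enriched triangle.** Here $M(F)=P_k(F)+b_FP_{k-1}(F)$, where $b_F$ is the cubic bubble. This adds $2k-1$ unknowns. Set $I_F\varphi=L_F\varphi+b_Fq$, where $q\in P_{k-1}(F)$ is the unique polynomial for which $\varphi-I_F\varphi\perp P_{k-1}(F)$.
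- **Free patch.** Here $M(F)$ is spanned by $P_k|_F$ and the functions $\tau\cdot n_K$ with $\tau\in P_{k-1}^3$ and $F\subset\partial K$. The operator $I_F$ is the $L^2(F)$ projection onto $M(F)$.

The triangles are closed, and any two meet in a common edge, a common vertex, or not at all. The field $n_K$ must be constant on each triangle in $\partial K$. The shapes of the triangles are arbitrary. Free patches are used only for curved interfaces.

On triangles, $I_F$ commutes with affine maps. Hence $\|I_F\varphi\|_{L^\infty(F)}\le C_k\|\varphi\|_{L^\infty(F)}$ there. On every patch, $I_F$ reproduces $P_k$ and
$$\|I_F\varphi\|_F\le C_k|F|^{1/2}\|\varphi\|_{L^\infty(F)} .$$
On an enriched or free patch $F\subset\partial K$ we also have
$$(\varphi-I_F\varphi,\ \tau\cdot n_K)_F=0\qquad\text{for all }\tau\in P_{k-1}^3.\tag{2}$$

### The scheme

The local space $V(K)$ consists of pairs $v=(v_\partial,v_0)$ with $v_0\in P_{k-2}$. The function $v_\partial$ belongs to $M(F)$ on each patch of $\partial K$ and is continuous on the union of the triangles in $\partial K$.

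An element of the global space $V_h$ consists of one such trace on all of $\Sigma$, vanishing on the patches in $\partial\Omega$, and one polynomial $v_0$ per element.

Let $\pi_K$ be the $L^2(K)$ projection onto $P_{k-2}$, and define $I_K\varphi=((I_F\varphi)_F,\pi_K\varphi)$. We identify $p\in P_k$ with $I_Kp$. Since $u$ is continuous, the local interpolants $I_Ku=I_Ku_K$ define an element $Iu\in V_h$.

When all patches are triangles, $V_h$ is a conforming virtual element space. The pair $v$ represents the function with trace $v_\partial$, projection $v_0$, and Laplacian in $P_{k-2}$. For $k=1$ and plain triangles it is the space used in [G] for classes (I) and (II). The proofs use only the pairs.

Define $G_Kv\in P_{k-1}^3$ by
$$(G_Kv,\tau)_K=(v_\partial,\tau\cdot n_K)_{\partial K}-(v_0,\operatorname{div}\tau)_K\qquad\text{for all }\tau\in P_{k-1}^3.\tag{3}$$
By (1), $G_Kp=\nabla p$ for $p\in P_k$. In particular, the identification of $P_k$ with a subspace of $V(K)$ is injective.

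Equip $V(K)$ with the Hilbert norm
$$N_K(v)^2=\|G_Kv\|_K^2+h_K^{-1}\|v_\partial\|_{\partial K}^2+h_K^{-2}\|v_0\|_K^2 .\tag{4}$$
Let $R_K:V(K)\to P_k$ be the orthogonal projection in this norm. Let $S_K$ be the symmetric bilinear form with
$$S_K(v,v)=N_K(v-R_Kv)^2=\min_{p\in P_k}N_K(v-p)^2.\tag{5}$$

Put $Q_Kv=R_Kv+(v-R_Kv)_0\in P_k$. Write $G,R,Q$ for the elementwise operators, and let $s=\sum_K\beta_KS_K$. The method is to find $u_h\in V_h$ such that
$$a_h(u_h,v):=(\beta Gu_h,Gv)+s(u_h,v)=(f,Qv)\qquad\text{for all }v\in V_h.\tag{6}$$

### The result

Let $\partial_0K$ be the union of the plain triangles in $\partial K$. Define the *flatness* $\Theta_K$ and the weight $D_K$ by
$$\Theta_K=\frac1{h_K}\sup_{0\ne q\in P_{k-1}}\frac{\|q\|_{L^1(\partial_0K)}^2}{\|q\|_K^2},\qquad D_K=A_K+\Theta_K .$$
For $k=1$, $\Theta_K=|\partial_0K|^2/(h_K|K|)$. **Enriching the triangles of $\partial K$ makes $\Theta_K=0$, whatever the shape of $K$.**

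We measure the error by
$$\mathcal E^2=\sum_K\beta_K\Big(\|\nabla u-G_Ku_h\|_K^2+\|\nabla(u-R_Ku_h)\|_K^2+S_K(u_h,u_h)\Big).$$

**Theorem 1.** *For every mesh and every choice of patches, (6) has a unique solution, and*
$$\mathcal E^2\le C_k\,\eta_m(u)^2,\qquad \eta_m(u)^2:=\sum_K\beta_KD_Kh_K^{2m}|u_K|^2_{m+1,B_K},\tag{7}$$
*where $C_k$ depends only on $k$.*

*Suppose that $h\ge\max_Kh_K$ and $\Lambda\ge1$ satisfy the packing condition*
$$\sum_{K:\ x\in B_K}D_Kh_K^2\le\Lambda h^2\qquad\text{for all }x\in\mathbb R^3.\tag{P}$$
*Then, with $C$ depending only on $k$ and the domains $\Omega_j$,*
$$\mathcal E\le C\Lambda^{1/2}h^m\|u\|_{m+1,\beta}.\tag{8}$$

*Suppose also that for every $g\in L^2(\Omega)$ the solution $z$ with right-hand side $g$ satisfies $\|z\|_{2,\beta}\le C_{\rm reg}\|g\|$. Then*
$$\|u-Ru_h\|\le C\Lambda h^{m+1}\|u\|_{m+1,\beta},\tag{9}$$
*where $C$ also depends on $C_{\rm reg}$ and $\min_j\beta_j$.*

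## 3. Proof of Theorem 1

### Local estimates

**Lemma 2.** *For $g\in H^1(B_K)$, with an absolute constant $C$,*
$$\|g\|_{\partial K}^2\le CA_K\big(h_K^{-1}\|g\|_{B_K}^2+h_K\|\nabla g\|_{B_K}^2\big).$$
*The trace is defined by density, and (1) holds for such $g$.*

*Proof.* Let $g$ be smooth on $\overline{B_K}$, with mean $\bar g$ over $B_K$. The potential estimate on a ball [GT, Lemma 7.16] states
$$|g(x)-\bar g|\le C\int_{B_K}|\nabla g(y)|\,|x-y|^{-2}\,dy .$$
Since $\int_{B_K}|x-y|^{-5/2}dy\le Ch_K^{1/2}$, the Cauchy–Schwarz inequality gives
$$|g(x)-\bar g|^2\le Ch_K^{1/2}\int_{B_K}|\nabla g(y)|^2|x-y|^{-3/2}\,dy .$$
For $y\in B_K$, decomposing $\partial K$ into dyadic shells around $y$ gives
$$\int_{\partial K}|x-y|^{-3/2}\,ds(x)\le\sum_{i\ge0}A_K(2^{1-i}h_K)^2(2^{-i}h_K)^{-3/2}\le CA_Kh_K^{1/2}.$$
Hence $\|g-\bar g\|_{\partial K}^2\le CA_Kh_K\|\nabla g\|_{B_K}^2$. Finally, $\|\bar g\|_{\partial K}^2\le CA_Kh_K^{-1}\|g\|^2_{B_K}$. ∎

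Let $\varphi\in H^{m+1}(B_K)$ and put $\varepsilon=h_K^m|\varphi|_{m+1,B_K}$. Apply the Bramble–Hilbert lemma and the embedding $H^2\subset C^{0,1/2}$ on the unit ball, and rescale. This gives $p\in P_m$ such that $e=\varphi-p$ satisfies
$$h_K^{-1}\|e\|_{B_K}+|e|_{1,B_K}+h_K|e|_{2,B_K}+h_K^{1/2}\|e\|_{L^\infty(B_K)}+h_K[e]_{1/2}\le C_k\varepsilon.\tag{10}$$
Here $[e]_{1/2}$ is the Hölder seminorm of exponent $1/2$ on $B_K$.

**Lemma 3.** *With this notation,*
$$N_K(I_Ke)+\|\nabla\varphi-G_KI_K\varphi\|_K\le C_kD_K^{1/2}\varepsilon .$$

*Proof.* By (1), (2) and (3), for $\tau\in P_{k-1}^3$,
$$(G_KI_Ke,\tau)_K=(\nabla e,\tau)_K+\big((I_Ke)_\partial-e,\ \tau\cdot n_K\big)_{\partial_0K}.$$
By the definition of $\Theta_K$, the last term is at most $C\|e\|_{L^\infty(B_K)}(h_K\Theta_K)^{1/2}\|\tau\|_K$. Taking $\tau=G_KI_Ke$ and using (10) yields
$$\|G_KI_Ke\|_K\le C(1+\Theta_K^{1/2})\varepsilon .$$
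The other two terms of (4) satisfy
$$h_K^{-1}\|(I_Ke)_\partial\|^2_{\partial K}\le CA_Kh_K\|e\|_{L^\infty(B_K)}^2\le CA_K\varepsilon^2,\qquad h_K^{-2}\|\pi_Ke\|_K^2\le C\varepsilon^2 .$$
Finally, $\nabla\varphi-G_KI_K\varphi=\nabla e-G_KI_Ke$. ∎

For use in Section 5, we continue in slightly greater generality. Consider any linear maps $R_K:V(K)\to P_k$ and symmetric positive semidefinite forms $S_K$. Call them *admissible with constant $\alpha$* if
$$N_K(v-R_Kv)^2\le\alpha\,S_K(v,v),\tag{S1}$$
$$S_K(I_K\varphi,I_K\varphi)\le\alpha\,D_Kh_K^{2m}|\varphi|^2_{m+1,B_K}\tag{S2}$$
for all $v\in V(K)$, $1\le m\le k$ and $\varphi\in H^{m+1}(B_K)$.

The choice (5) is admissible with $\alpha=C_k$. Indeed, (S1) holds by definition. For (S2), note that $S_K(I_K\varphi,I_K\varphi)\le N_K(I_K\varphi-p)^2=N_K(I_Ke)^2$ and apply Lemma 3.

The rest of the proof uses only admissibility, and constants may depend on $\alpha$.

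### A discrete Green formula

For $\sigma\in H^1(B_K)^3$ and $v\in V(K)$, put $w=v-R_Kv$ and
$$\rho_K(\sigma,v)=(\sigma\cdot n_K,w_\partial)_{\partial K}-(\sigma,G_Kw)_K-(\operatorname{div}\sigma,w_0)_K .$$
By (3), $\rho_K(\tau,v)=0$ for $\tau\in P_{k-1}^3$. By the Cauchy–Schwarz inequality and (S1),
$$|\rho_K(\sigma,v)|^2\le\alpha\big(h_K\|\sigma\cdot n_K\|^2_{\partial K}+\|\sigma\|_K^2+h_K^2\|\operatorname{div}\sigma\|_K^2\big)S_K(v,v).\tag{11}$$

**Lemma 4.** *Let $\sigma\in H(\operatorname{div};\Omega)$ agree on each $K$ with some $\sigma_K\in H^1(B_K)^3$. Put $\rho(\sigma,v)=\sum_K\rho_K(\sigma_K,v)$. Then*
$$-(\operatorname{div}\sigma,Qv)=(\sigma,Gv)+\rho(\sigma,v)\qquad\text{for all }v\in V_h.\tag{12}$$

*Proof.* Let $\chi=\sum_K1_{\partial K}\,\sigma_K\cdot n_K\in L^2(\Sigma)$. For $\varphi\in C_c^\infty(\Omega)$, (1) gives
$$\int_\Sigma \chi\varphi=\int_\Omega\operatorname{div}(\varphi\sigma)=0 .$$
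So $\chi=0$ almost everywhere on $\Sigma\cap\Omega$. Since $v_\partial=0$ on $\partial\Omega$,
$$\sum_K(\sigma_K\cdot n_K,v_\partial)_{\partial K}=0 .$$

On each element, $\nabla R_Kv=G_Kv-G_Kw$, and $R_Kv=v_\partial-w_\partial$ on $\partial K$. Integration by parts therefore gives
$$-(\operatorname{div}\sigma,\ R_Kv+w_0)_K=(\sigma,G_Kv)_K+\rho_K(\sigma_K,v)-(\sigma_K\cdot n_K,v_\partial)_{\partial K}.$$
Sum over $K$. ∎

### Existence and uniqueness

Suppose $a_h(v,v)=0$. Then $Gv=0$, and (S1) gives $v=R_Kv$ on each element. By (12), $(\operatorname{div}\sigma,Rv)=0$ for every smooth field $\sigma$ on $\mathbb R^3$. Every smooth function is the divergence of such a field. Thus $Rv=0$, and so $v=0$. Hence $a_h$ is positive definite.

### The energy estimate

Apply (10) to $\varphi=u_K$. Since $\rho_K(\nabla u_K,v)=\rho_K(\nabla e,v)$, (11) and Lemma 2 give
$$|\rho(\beta\nabla u,v)|\le C\eta_m(u)\,s(v,v)^{1/2}.\tag{13}$$
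Lemma 3 and (S2) give
$$\|\beta^{1/2}(\nabla u-GIu)\|+s(Iu,Iu)^{1/2}\le C\eta_m(u).\tag{14}$$
Combining (6) with (12) for $\sigma=\beta\nabla u$ yields the error equation
$$(\beta(Gu_h-\nabla u),Gv)+s(u_h,v)=\rho(\beta\nabla u,v)\qquad\text{for all }v\in V_h.\tag{15}$$

For $v=u_h-Iu$ we obtain
$$a_h(v,v)=\rho(\beta\nabla u,v)+(\beta(\nabla u-GIu),Gv)-s(Iu,v)\le C\eta_m(u)\,a_h(v,v)^{1/2}.$$
Together with (14), this bounds the first and third terms of $\mathcal E^2$. The second term follows because, by (S1),
$$\|G_Ku_h-\nabla R_Ku_h\|_K^2\le\alpha S_K(u_h,u_h).$$
This proves (7).

Under (P) we have $\sum_KD_Kh_K^{2m}1_{B_K}\le\Lambda h^{2m}$. Therefore
$$\eta_m(u)^2\le\Lambda h^{2m}\sum_j\beta_j|u_j|^2_{m+1,\mathbb R^3},$$
which proves (8).

### The $L^2$ estimate

Let $g=u-Qu_h$, and let $z$ be the solution with right-hand side $g$. We have $(g,u)=(\beta\nabla z,\nabla u)$. Applying (12) with $\sigma=\beta\nabla z$ gives
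$$\|g\|^2=(\beta\nabla z,\nabla u-Gu_h)-\rho(\beta\nabla z,u_h).$$
Using (15) with $v=Iz$, this becomes
$$\|g\|^2=(\beta(\nabla z-GIz),\nabla u-Gu_h)+s(u_h,Iz)-\rho(\beta\nabla u,Iz)-\rho(\beta\nabla z,u_h).$$

Estimates (13) and (14) hold for $z$ with $m=1$. Together with (7) and (13) for $u$, they bound each of the four terms by $C\eta_m(u)\eta_1(z)$. Since $\eta_1(z)\le C\Lambda^{1/2}h\|g\|$, we get
$$\|g\|\le C\Lambda^{1/2}h\,\eta_m(u).$$
Finally, (S1) gives $\|Qu_h-Ru_h\|^2\le\alpha h^2\sum_KS_K(u_h,u_h)\le Ch^2\eta_m(u)^2$. This proves (9). ∎

## 4. Classes of meshes

Call a set *$\gamma$-fat* if its volume is at least $\gamma$ times the cube of its diameter.

**Lemma 5.**

*(a) If $K$ is $\gamma$-fat, then for $q\in P_k$,*
$$\|q\|_{L^\infty(B_K)}+h_K\|\nabla q\|_{L^\infty(B_K)}\le C(k,\gamma)\,h_K^{-3/2}\|q\|_K.\tag{16}$$
*Consequently $\Theta_K\le C(k,\gamma)A_K^2$.*

*(b) If $K$ is convex, then $\Theta_K\le C_k|\partial K|^2/(h_K|K|)$.*

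*Proof.* (a) Scale so that $B_K$ is the unit ball, and normalize $\|q\|_{L^\infty(B_K)}=1$. These polynomials form a compact set, and each has a zero set of measure zero. Hence there is $\delta=\delta(k,\gamma)>0$ such that $|\{x\in B_K:|q(x)|<\delta\}|\le\gamma/2$ for all of them. Thus $\|q\|_K^2\ge\delta^2\gamma/2$.

Equivalence of norms on the ball gives (16). The bound on $\Theta_K$ follows from $|\partial K|\le A_Kh_K^2$.

(b) By John's theorem, an affine image of $K$ lies between concentric balls of radii $1$ and $3$. Hence $\|q\|^2_{L^\infty(K)}\le C_k\|q\|_K^2/|K|$, and the claim follows. ∎

If the John ellipsoid of a convex $K$ has semiaxes $a\ge b\ge c$, part (b) gives $\Theta_K\le C_kb/c$. So a convex needle with a round cross-section needs no enrichment.

**Corollary 6 (arbitrary cuts).** *Take a background mesh of $\gamma$-fat cells, with largest diameter $h$. Divide each cell in any way into at most $N$ elements with $A_K\le N$. Use no plain triangles on the boundaries of elements that are not $\gamma$-fat. Then (P) holds with $\Lambda=C(k,\gamma,N)$, so (8) and (9) give optimal rates.*

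*Proof.* By Lemma 5(a), $D_K\le C$ for all $K$. Fix $x$. If $x\in B_K$ and $K$ lies in the cell $P$, then $P\subset B(x,2h_P)$.

Among these cells, those with $2^{-i-1}h<h_P\le2^{-i}h$ are disjoint subsets of $B(x,2^{1-i}h)$. Each has volume at least $\gamma2^{-3i-3}h^3$, so there are at most $C/\gamma$ of them. The sum in (P) is therefore at most $C\sum_{i\ge0}4^{-i}h^2$. ∎

Class (I) is a special case with no cuts, and it needs no enrichment. Class (II), for background cuboids of bounded aspect ratio, has at most two convex pieces per cell. In both cases the method is conforming and the face triangulations are arbitrary.

**Corollary 7 (unfitted interfaces).** *Let $\Omega$ be a polyhedron with a shape-regular tetrahedral mesh of size $h$, unrelated to the $\Omega_j$. Take as elements the nonempty sets $P\cap\Omega_j$, where $P$ is an open tetrahedron. Keep a background face as a plain triangle if its adjacent tetrahedra are uncut. Divide the rest of $\Sigma$ into free patches, grouping points by which of the sets $\partial K$ and $\partial\Omega$ contain them.*

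*Then (P) holds with $\Lambda$ depending only on $k$, the shape regularity and the domains $\Omega_j$. In particular, (8) holds uniformly in $\beta$, $h$ and the position of the interfaces relative to the mesh.*

*Proof.* We have $\partial(P\cap\Omega_j)\subset\partial P\cup\partial\Omega_j$. Since $\partial\Omega_j$ is covered by finitely many Lipschitz graphs, $|\partial\Omega_j\cap B(x,r)|\le Cr^2$. Thus $A_K\le C$. Each cell has at most $J$ pieces, so Corollary 6 applies. ∎

**Corollary 8 (random Voronoi meshes).** *Let $\Omega$ be a convex polyhedron, $J=1$ and $\beta=1$. Take the Voronoi cells in $\Omega$ of $n\ge2$ independent uniform points. Triangulate the faces by any measurable rule, and use no enrichment. Then*
$$\mathbb E\,\mathcal E^2\le C(k,\Omega)\,n^{-2m/3}\|u\|^2_{H^{m+1}(\Omega)} .$$

*Proof.* Centre each $B_K$ at the site of $K$. Condition on the first site being $y$. Let $K$ be its cell, and let $d$ be the distance from $y$ to the nearest other site.

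*Flatness.* The cell contains $B(y,d/2)\cap\Omega$. By convexity of $\Omega$, this set contains a ball of radius $cd$. Decomposing $K$ into pyramids with apex at the centre of that ball gives $|K|\ge cd\,|\partial K|/3$. By Lemma 5(b), $D_K\le Ch_K/d$. Moreover $\mathbb P(d<r)\le Cnr^3$, so $\mathbb E\,d^{-2}\le Cn^{2/3}$.

*Diameter.* If $h_K>2r$, then $K$ contains a point $z$ with $|z-y|=r$, and $B(z,r)$ contains no site. Fix a maximal $r/2$-separated subset of $\Omega\cap\partial B(y,r)$. It has at most $C$ points, and for one of them, $z'$, we have $B(z',r/2)\subset B(z,r)$. Since $|B(z',r/2)\cap\Omega|\ge cr^3$,
$$\mathbb P(h_K>2r)\le Ce^{-cnr^3}.$$

*Summation.* Hölder's inequality with exponents $2,4,4$ now gives, for each $x$,
$$\begin{aligned}\mathbb E\big[D_Kh_K^{2m}1_{B_K}(x)\big]&\le C(\mathbb E\,d^{-2})^{1/2}(\mathbb E\,h_K^{8m+4})^{1/4}\,\mathbb P(h_K>|x-y|)^{1/4}\\&\le Cn^{-2m/3}e^{-cn|x-y|^3}.\end{aligned}$$
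Integrate over $y$ and sum over the $n$ sites. This gives $\mathbb E\sum_KD_Kh_K^{2m}1_{B_K}(x)\le Cn^{-2m/3}$. The result follows from (7) and Fubini's theorem. ∎

## 5. Guo's stabilization at every order

In this section the mesh is polyhedral and all patches are plain triangles. Let $\Pi_K$ be the usual elliptic projection onto $P_k$:
$$(\nabla\Pi_Kv,\nabla p)_K=(G_Kv,\nabla p)_K\quad(p\in P_k),\qquad\int_{\partial K}(v_\partial-\Pi_Kv)=0 .$$
With $w=v-\Pi_Kv$ and the tangential gradient $\nabla_\partial$, replace (5) by
$$R_K=\Pi_K,\qquad S_K(v,v)=h_K\|\nabla_\partial w_\partial\|^2_{\partial K}+h_K^{-2}\|w_0\|_K^2.\tag{17}$$
For $k=1$ we have $G_K=\nabla\Pi_K$ and $Q_K=\Pi_K$. So (6) with (17) is exactly the scheme of [G] on fitted meshes.

**Theorem 9.** *Assume (MAC) and (Path), and let every element be $\gamma$-fat. Then, for every $k$, the conclusions of Theorem 1 hold for (17), with $h=\max_K h_K$ and bounded $\Lambda$. The constants depend additionally on $\gamma$ and on the constants in (MAC) and (Path).*

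*Proof.* Lemma 5(a) bounds $D_K$, and Corollary 6 gives (P). It remains to prove admissibility.

*Step 1: a Poincaré inequality on $\partial K$.* We adapt the path argument of [G] to degree $k$. Let $\psi$ be continuous and piecewise $P_k$ on $\partial K$, and put $\delta=\|\nabla_\partial\psi\|_{\partial K}$. By affine invariance, $|\nabla_\partial\psi|\le C|T|^{-1/2}\delta$ on each triangle $T$.

Consider an edge of a path, with its triangle $T$ from (Path). By the sine law and the monotonicity of $\sin\theta/\theta$, its length is at most $\kappa$ times that of the shortest side of $T$. By (MAC), its length is therefore at most $C|T|^{1/2}$. So $\psi$ changes by at most $C\delta$ along it. Paths may be taken simple, and then have boundedly many edges.

Let $c$ be the value of $\psi$ at a vertex of the largest triangle $T^*$. On any triangle $T$,
$$|\psi-c|\le C\big(h_K|T|^{-1/2}+1+h_K|T^*|^{-1/2}\big)\delta\le Ch_K|T|^{-1/2}\delta .$$
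Squaring, integrating and summing over the triangles gives
$$\min_{c\in\mathbb R}\|\psi-c\|_{\partial K}\le Ch_K\|\nabla_\partial\psi\|_{\partial K}.\tag{18}$$
This step does not use fatness.

*Step 2: (S1).* Since $w_\partial$ has mean zero, (18) gives $h_K^{-1}\|w_\partial\|^2_{\partial K}\le CS_K(v,v)$. Taking $\tau=G_Kw$ in (3) and using (16) gives
$$\|G_Kw\|_K\le C\big(h_K^{-1/2}\|w_\partial\|_{\partial K}+h_K^{-1}\|w_0\|_K\big).$$
These two bounds prove (S1).

*Step 3: (S2).* Take $e$ and $\varepsilon$ as in (10). Then $I_K\varphi-\Pi_KI_K\varphi=I_Ke-q$, where $q=\Pi_KI_Ke$. By Lemma 3,
$$\|\nabla q\|_K\le\|G_KI_Ke\|_K\le C\varepsilon .$$
By (16), $|\nabla q|\le Ch_K^{-3/2}\varepsilon$ on $B_K$. The boundary mean of $q$ equals that of $(I_Ke)_\partial$, so $|q|\le Ch_K^{-1/2}\varepsilon$ on $B_K$. Hence the contributions of $q$ and of $\pi_Ke$ to (17) are at most $C\varepsilon^2$.

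It remains to bound $h_K\|\nabla_\partial L_Te\|_T^2$ on each triangle $T$. Let $\ell_1t_1$ and $\ell_2t_2$ be the sides at the largest angle of $T$, with $|t_i|=1$.

If the nodal values of a polynomial in $P_k(T)$ are constant along each row of nodes parallel to $t_1$, its derivative in direction $t_1$ vanishes. Comparing seminorms on the reference triangle therefore gives
$$\ell_1\|\partial_{t_1}L_Te\|_{L^\infty(T)}\le C\max_a|e(a+\ell_1t_1/k)-e(a)|\le C\ell_1^{1/2}[e]_{1/2},$$
where the maximum runs over pairs of neighbouring nodes in these rows.

Since $|T|\le\ell_1\ell_2$, we get $\|\partial_{t_1}L_Te\|_T^2\le Ch_K[e]_{1/2}^2$. The same holds for $t_2$. The angle between $t_1$ and $t_2$ lies in $[\pi/3,\theta_M]$, so
$$h_K\|\nabla_\partial L_Te\|_T^2\le Ch_K^2[e]^2_{1/2}\le C\varepsilon^2 .$$
Summing over the boundedly many triangles proves (S2). ∎

## 6. Lower bounds

Let $\Omega=(0,1)^3$, $\beta=1$, $k=1$ and $u=\sin\pi x_1\,\sin\pi x_2\,\sin\pi x_3$. Let $H=1/n$ with $n\ge4$ even, and let $0<t\le H/2$. In each of the following meshes, quadrilateral faces are split by a diagonal.

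**(a) One planar cut.** Cut the mesh of cubes of side $H$ by the plane $x_3=\frac12+t$. Use diagonals parallel to $(1,1,0)$ on the plane $x_3=\frac12$, and parallel to $(1,-1,0)$ on the cutting plane. All triangles are plain.

**(b) One layer of slivers.** In the mesh of cubes, move each vertex $(iH,jH,\frac12)$ to height $\frac12+(-1)^{i+j}t$. The four vertices of each square of this plane now span a tetrahedron. Insert these tetrahedra as elements, and deform the cubes above and below to meet them. All triangles are plain. Locking by layers of slivers is a known phenomenon for finite elements; see [Q].

**(c) A stack.** With $1/t\in\mathbb N$, divide $\Omega$ into boxes of size $H\times H\times t$. All triangles are enriched.

Mesh (a) satisfies the hypotheses of class (II) in [G]. All its triangles are right triangles, which gives (MAC). Every edge of every box is a shortest side of a triangle of that box, which gives (Path) with $\kappa=1$.

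**Theorem 10.** *There is an absolute constant $c_0>0$ such that $\|\nabla u-Gv\|\ge\frac18$ in each of the following cases:*

- *on mesh (a), if $t\le c_0H^4$ and $v$ is the solution of Guo's scheme (6), (17);*
- *on mesh (b), if $t\le c_0H^4$ and $v$ is any element of $V_h$;*
- *on mesh (c), if $t\le c_0H^3$ and $v$ is the solution of (5), (6).*

*Proof.* We begin with three observations.

*A criterion.* Let $\Gamma\subset\Sigma$ be a continuous graph over $[0,1]^2$, made of mesh triangles, with heights in $[\frac14,\frac34]$. Sum (3) with $\tau=(0,0,1)$ over the elements below $\Gamma$. This gives
$$\|\nabla u-Gv\|\ge\Big|\int_{[0,1]^2}(u-v_\partial)|_\Gamma\,dx_1dx_2\Big|\ge\frac{2\sqrt2}{\pi^2}-\|v_\partial\|_{L^\infty(\Gamma)} .$$
Since $2\sqrt2/\pi^2>\frac14$, it suffices to find $\Gamma$ with $\|v_\partial\|_{L^\infty(\Gamma)}\le\frac18$.

*Mixed differences.* Over each grid square, let $b_{00},b_{10},b_{01},b_{11}$ be the vertex values of $v$ on $\Gamma$. Put $\mu=b_{00}+b_{11}-b_{10}-b_{01}$. The values vanish on $x_1=0$ and $x_2=0$, so each vertex value is a sum of at most $n^2$ of the numbers $\mu$. Hence
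$$\max_{\text{vertices of }\Gamma}|v|\le H^{-1}\Big(\sum\mu^2\Big)^{1/2}.\tag{19}$$

*An a priori bound in cases (a) and (c).* In both cases (S1) holds with an absolute constant. In case (a) this follows from (18), because $G_Kw=0$ and $w_0=0$. In particular, the discrete solution $v$ exists.

The field $\sigma=(3\partial_1u,0,0)$ satisfies $-\operatorname{div}\sigma=f$. On a box $K$, $\sigma\cdot n_K$ is supported on two faces of area $|K|/H$. The divergence term in $\rho_K$ is absent because $w_0=0$. As in (11), $|\rho_K(\sigma,v)|^2\le C|K|\,S_K(v,v)$. Now (6) and (12) give $a_h(v,v)\le Ca_h(v,v)^{1/2}$, and so
$$\sum_KS_K(v,v)\le C.\tag{20}$$

*Case (a).* Let $\Gamma=\{x_3=\frac12\}$. On a thin box $K$, write the top vertex values as $b_{ij}+d_{ij}$, and let $g=\partial_3\Pi_Kv$. By (3), $tg$ is the mean of $v$ on the top face minus its mean on the bottom face. The two diagonals differ, so
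$$6tg=d_{00}+d_{11}+2d_{10}+2d_{01}-\mu .$$
Thus $|\mu|\le6\max_{ij}|d_{ij}-tg|$.

Each vertical edge lies in a triangle of area $Ht/2$ on which $\partial_3(v-\Pi_Kv)=(d_{ij}-tg)/t$. Therefore
$$S_K(v,v)\ge\frac{H^2}{2t}\max_{ij}|d_{ij}-tg|^2\ge\frac{H^2\mu^2}{72\,t}.$$
By (19) and (20), $\|v_\partial\|_{L^\infty(\Gamma)}\le Ct^{1/2}H^{-2}$. This is at most $\frac18$ for small $c_0$.

*Case (b).* We may assume $\|\nabla u-Gv\|\le1$, so that $\|Gv\|\le C$. Let $\Gamma$ consist of the lower faces of the slivers.

On a sliver $K$, $v_\partial$ is the trace of an affine function $p$. Then $G_Kv=\nabla p$ and $|\mu|=4t|\partial_3p|$. Since $|K|=\frac23H^2t$,
$$\|G_Kv\|_K^2\ge\frac{H^2\mu^2}{24\,t}.$$
By (19), again $\|v_\partial\|_{L^\infty(\Gamma)}\le Ct^{1/2}H^{-2}$.

*Case (c).* At least $1/(4t)$ layers of boxes have their bottom plane at a height in $[\frac14,\frac34]$. By (20), one of these layers satisfies $\sum S_K(v,v)\le Ct$. Let $\Gamma$ be its bottom plane.

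On the bottom face $F$ of a box $K$ in this layer, the trace of $w=v-R_Kv$ is cubic on two isosceles right triangles. Hence
$$\|w_\partial\|^2_{L^\infty(F)}\le CH^{-2}\|w_\partial\|_F^2\le CH^{-1}S_K(v,v).$$
Subtracting an affine function changes neither $\mu$ nor the bubble part of $v$ on $F$. So both are bounded by $C\|w_\partial\|_{L^\infty(F)}$. By (19), $\|v_\partial\|_{L^\infty(\Gamma)}\le Ct^{1/2}H^{-3/2}$, which is at most $\frac18$ for small $c_0$. ∎

**Consequences.**

1. Case (a) contradicts the bound $\|\nabla(u-\Pi u_h)\|\le Ch\|u\|_{H^2}$ claimed for class (II) in [G, §§3 and 5]. The proof there is written out only for a needle-shaped prism. Our example does not exclude convergence for specially matched diagonals.

2. Case (b) shows that no stabilization can replace enrichment in (6), even when all face triangles are shape-regular. With enrichment of the thin elements, meshes (a) and (b) satisfy (P) with $h\le CH$ and bounded $\Lambda$. Theorem 1 then gives optimal rates uniformly in $t$.

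3. In (7), $\Theta_K$ cannot be replaced by $\Theta_K^r$ with $r<1$. On mesh (b) with $t=c_0H^4$, there are $H^{-2}$ slivers, each with $\Theta_K\le CH^{-3}$. The improved bound would give $\mathcal E^2\le C(H^2+H^{3-3r})\to0$.

4. In (8), $\Lambda^{1/2}$ cannot be replaced by $\Lambda^r$ with $r<\frac12$. On mesh (c) with $t=1/\lceil c_0^{-1}H^{-3}\rceil$, (P) holds with $h=2H$ and $\Lambda\le CH/t\le CH^{-2}$. The improved bound would give $\mathcal E\le CH^{1-2r}\to0$.

## 7. Scope

As in [G], the estimates concern the computable projections of the discrete solution, not the $H^1$ norm of the virtual function. For curved interfaces, Corollary 7 uses discontinuous traces on cut cells and assumes exact integration, so it is a different discretization from the immersed method of [G]. Long stacks of thin elements make $\Lambda$ large, and Theorem 10 shows that the scheme can then fail. We make no claim about the conditioning of the linear systems.

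## References

- [AABMR] B. Ahmad, A. Alsaedi, F. Brezzi, L. D. Marini, A. Russo, *Equivalent projectors for virtual element methods*, Comput. Math. Appl. 66 (2013).
- [AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford, 2000.
- [ALM] B. Ayuso de Dios, K. Lipnikov, G. Manzini, *The nonconforming virtual element method*, arXiv:1405.3741.
- [BBMR] L. Beirão da Veiga, F. Brezzi, L. D. Marini, A. Russo, *Virtual element methods for general second order elliptic problems on polygonal meshes*, arXiv:1412.2646.
- [BCNVV] L. Beirão da Veiga, C. Canuto, R. H. Nochetto, G. Vacca, M. Verani, *A virtual element method for elliptic problems on trimmed background meshes*, arXiv:2606.10218.
- [BDR] L. Beirão da Veiga, F. Dassi, A. Russo, *High-order virtual element method on polyhedral meshes*, arXiv:1703.02882.
- [BE] E. Burman, A. Ern, *An unfitted hybrid high-order method for elliptic interface problems*, arXiv:1710.10132.
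- [BR] C. Bernardi, G. Raugel, *Analysis of some finite elements for the Stokes problem*, Math. Comp. 44 (1985).
- [BS] S. C. Brenner, L.-Y. Sung, *Virtual element methods on meshes with small edges or faces*, arXiv:1710.00442.
- [CC] S. Cao, L. Chen, *Anisotropic error estimates of the linear nonconforming virtual element methods*, arXiv:1806.09054.
- [CCG] S. Cao, L. Chen, R. Guo, *Immersed virtual element methods for electromagnetic interface problems in three dimensions*, Math. Models Methods Appl. Sci. 33 (2023).
- [CCL] S. Cao, L. Chen, F. Lin, *A note on the error estimate of the virtual element methods*, arXiv:1810.00926.
- [CDG] A. Cangiani, Z. Dong, E. H. Georgoulis, *hp-version discontinuous Galerkin methods on essentially arbitrarily-shaped elements*, arXiv:1906.01715.
- [CWW] L. Chen, H. Wei, M. Wen, *An interface-fitted mesh generator and virtual element methods for elliptic interface problems*, J. Comput. Phys. 334 (2017).
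- [G] R. Guo, *Virtual element methods based on boundary triangulation: fitted and unfitted meshes*, arXiv:2501.04021.
- [GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.
- [HCWX] Y. Han, H. Chen, X.-P. Wang, X. Xie, *Extended HDG methods for second order elliptic interface problems*, J. Sci. Comput. 84 (2020).
- [Q] A. Quiriny, J. Lambrechts, N. Moës, V. Kučera, J.-F. Remacle, *Taming slivers: a robust TFEM framework for reliable computations on degenerate tetrahedral meshes*, arXiv:2606.14301.
- [Y] L. Yemm, *A new approach to handle curved meshes in the hybrid high-order method*, Found. Comput. Math. 24 (2024).
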